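# A TORELLI THEOREM FOR THE WEIL-ÉTALE COHOMOLOGY OF RINGS OF $S$-INTEGERS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $U=\operatorname{Spec}\mathcal O_{F,S}$, where $F$ is a number field, $S$ is finite and some prime number $p$ is invertible on $U$. Weil-étale cohomology singles out a lattice in the $p$-adic étale cohomology of each finite étale cover of $U$. We prove that an isomorphism between the étale fundamental groups of two such schemes comes from an isomorphism of rings if and only if it respects these lattices. It follows that $\mathcal O_{F,S}$ is determined by its Weil group together with the local Weil groups at the finite places of $S$. It is also determined by the Galois module of $S$-units of its universal cover. These are theorems of Neukirch–Uchida type which need no density hypothesis and no data at the primes outside $S$. The proof combines Brauer groups, the growth of cyclotomic class numbers and $p$-adic transcendence theory.

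**Contents**

1. Introduction
2. Preliminary
3. The Units of Ample Fields
4. The Local Correspondence
5. The Construction of the Isomorphism

## 1. Introduction

Lichtenbaum [9] introduced the Weil-étale cohomology of number rings in order to replace étale cohomology by finitely generated groups. The theory has since been extended, under finiteness conjectures, to higher dimensions [4], and Clausen [2] has removed the truncation needed in the original definition. Chiu [1] studied the case $U=\operatorname{Spec}\mathcal O_{F,S}$ with $F$ totally imaginary. He showed that the $\mathbb Z$-dual of $\tau^{\le3}\mathrm{R\Gamma}_c(U_W,\mathbb Z)$ recovers Tate's sequence, and that it is the cohomology of a complex of étale sheaves $R\,\mathbb G_m$. In particular, Weil-étale cohomology adds to étale cohomology the rational structure
$$\operatorname{Hom}\big(H^2_c(U_W,\mathbb Z),\mathbb Q\big)=\mathcal O_{F,S}^\times\otimes\mathbb Q\ \subset\ H^1(U_{\acute et},\mathbb Q_p(1)).\tag{1}$$

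This structure was designed to describe a single number, the leading term of the zeta function at $s=0$. In this article we show that, taken over all finite étale covers, it determines the scheme itself.

Fix a prime number $p$. Let $F,F'$ be arbitrary number fields. Let $S,S'$ be finite sets of places of $F,F'$ which contain the infinite places and the places above $p$. Write $F_S$ for the maximal extension of $F$ unramified outside $S$, and put $G=\operatorname{Gal}(F_S/F)$. Let $\mathcal E$ be the group of $S$-units of $F_S$, and let $W$ be the Weil group of $\mathcal O_{F,S}$. The images in $W$ of the local Weil groups at the finite places of $S$, and their conjugates, are called *peripheral subgroups* (section 2.1). We mark the corresponding objects for $(F',S')$ with a prime.

**Theorem 1.1.** *For an isomorphism of profinite groups $\alpha:G\to G'$, the following are equivalent.*

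a) *There is an isomorphism of fields $j:F_S\to F'_{S'}$ such that $j(\mathcal O_{F,S})=\mathcal O_{F',S'}$ and $\alpha(g)=jgj^{-1}$ for all $g\in G$.*

b) *$\alpha$ lifts to an isomorphism of topological groups $W\to W'$ which matches the peripheral subgroups.*

c) *There is an $\alpha$-equivariant isomorphism of abelian groups $\mathcal E\to\mathcal E'$.*

d) *$\alpha$ respects the Weil-étale lattices* (1) *of all finite étale covers, in the sense of Definition 2.1.*

*The isomorphism $j$ in* a) *is unique.*

Condition d) has the form of a Torelli theorem. Condition b) is an arithmetic counterpart of Waldhausen's theorem, which recovers a Haken 3-manifold from its fundamental group and its peripheral subgroups. Condition c) involves no topology, valuations or congruences. It says that the addition of $\mathcal O_{F,S}$ is encoded in the multiplicative Galois module which underlies the Tate sequences.

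We compare this with earlier work. If $S$ is the set of all places, then a) holds for every $\alpha$, by Neukirch [11] and Uchida [16]; see [12] for open homomorphisms. Ivanov [8] and Shimizu [14] obtained versions with restricted ramification for infinite sets $S$ satisfying density conditions. These proofs rely on having infinitely many decomposition groups to which the Chebotarev theorem can be applied. Hoshi's criterion [6] for a homomorphism of multiplicative groups to be additive also uses infinitely many primes. For finite $S$, Ivanov [7] recovered the decomposition groups at $S$ from $G$ and the cyclotomic character, assuming that two prime numbers are invertible. This does not recover the field. Theorem 1.1 recovers the field and its isomorphisms, already for $\mathcal O_F[1/p]$. We do not prove that every $\alpha$ satisfies the conditions of the theorem: the Weil-étale lattice is an essential input of our proof.

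We replace the Chebotarev theorem by transcendence theory. In section 3 we use Hilbert class fields of cyclotomic fields to exhaust $F_S$ by number fields whose local degrees at $p$ are very small compared with their unit ranks. In section 4 we match the $p$-adic places of $F_S$ and $F'_{S'}$. This step is a variant of Neukirch's Brauer group argument, with the cyclotomic character used as in [7]. In section 5 we show that the induced map on units is a monomial in the embeddings which belong to a single $p$-adic place. Here we follow the pattern of the local algebraicity theorems of Serre [13], Waldschmidt [17] and Henniart [5]. Finally, Kummer theory shows that only one embedding occurs in the monomial.

## 2. Preliminary

**Notation.**

- We fix embeddings $\overline{\mathbb Q}\subset\mathbb C$ and $\overline{\mathbb Q}\subset\overline{\mathbb Q}_p$, and regard $F_S$ and $F'_{S'}$ as subfields of $\overline{\mathbb Q}$.
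- $L$, possibly with an index, is a finite extension of $F$ in $F_S$, and $G_L=\operatorname{Gal}(F_S/L)$. When $\alpha$ is given, $L'$ is the fixed field of $\alpha(G_L)$.
- $S_f(L)$ and $\widetilde S$ are the sets of finite places of $L$ and of $F_S$ above $S$. The decomposition group of $v\in\widetilde S$ is $D_v\subset G$.
- $E_L=\mathcal O_{L,S}^\times=\mathcal E^{G_L}$ and $V_L=\mathcal O_L^\times\otimes\mathbb Q$. We put $V=\overline{\mathbb Z}^\times\otimes\mathbb Q$. These vector spaces are written additively.
- $\Sigma_L=\operatorname{Hom}(L,\overline{\mathbb Q})$. Each $\sigma\in\Sigma_L$ induces a $p$-adic place $w$ of $L$, and we write $\sigma\mid w$. There are $[L_w:\mathbb Q_p]$ such $\sigma$ for a given $w$.
- $d_L=\max_{w\mid p}[L_w:\mathbb Q_p]$.
- $\log_p$ is the $p$-adic logarithm with $\log_p p=0$, and $\mathcal L=\log_p(\overline{\mathbb Q}^\times)$. It identifies the $\mathbb Q$-vector space $\mathcal L$ with $\overline V:=(\overline{\mathbb Q}^\times/p^{\mathbb Z})\otimes\mathbb Q$. Note that $\overline V$ is a $G_{\mathbb Q}$-module containing $V$.

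### 2.1. The Weil Group of a Ring of $S$-Integers

Let $W_F$ be the Weil group of $F$. For each place $v$ there are Weil maps $W_{F_v}\to W_F$, unique up to conjugation ([15], §1). We define $W$ to be the quotient of $W_F$ by the closed normal subgroup generated by the images of the inertia groups at the places outside $S$. Since the group of connected components of $W_F$ is the absolute Galois group of $F$, that of $W$ is $G$. A *peripheral subgroup* of $W$ is a conjugate of the image of $W_{F_v}$ for some $v\in S_f(F)$.

Let $W(L)\subset W$ be the inverse image of $G_L$. The properties of Weil groups in [15] give an isomorphism
$$W(L)^{ab}\cong C_{L,S}:=\mathbb A_L^\times\Big/L^\times\prod_{w\nmid S}\mathcal O_{L_w}^\times .$$
Conjugation corresponds to the Galois action, and transfer corresponds to the inclusion of idèles. As $P$ runs over the peripheral subgroups, the images of $P\cap W(L)$ in $C_{L,S}$ are the images of the groups $L_w^\times$ for $w\in S_f(L)$.

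**Proposition 2.1.** *In Theorem 1.1,* a) *implies* b)*, and* b) *implies* c).

*Proof.* The first implication is transport of structure, using the uniqueness of Weil groups and Weil maps.

For the second, let $L$ be totally imaginary. The group $J_L=\prod_{w\in S_f(L)}L_w^\times$ embeds in $C_{L,S}$, because a principal idèle with a trivial archimedean component is trivial. It is the subgroup generated by the images of the groups $P\cap W(L)$.

The homomorphism $(L\otimes\mathbb R)^\times\times J_L\to C_{L,S}$ is a covering of an open subgroup, with discrete kernel $E_L$. Hence every continuous homomorphism $\mathbb R\to C_{L,S}$ lifts to $(L\otimes\mathbb R)^\times$. So the union $A_L$ of the images of all such homomorphisms is the image of $(L\otimes\mathbb R)^\times$. It follows that $J_L\cap A_L$ is the diagonal image of $E_L$ in $J_L$.

An isomorphism as in b) therefore induces an isomorphism $E_L\to E_{L'}$ whenever $L$ and $L'$ are totally imaginary. Such $L$ exhaust $F_S$. These isomorphisms commute with transfer and conjugation, so their union is an $\alpha$-equivariant isomorphism $\mathcal E\to\mathcal E'$. $\square$

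### 2.2. The Weil-Étale Lattice

Since $p$ is invertible in $\mathcal O_{L,S}$, the cohomology of $G_L$ with finite $p$-primary coefficients is the étale cohomology of $\operatorname{Spec}\mathcal O_{L,S}$ ([10], II.2.9). The Kummer sequence and the finiteness of the class group give
$$\mathcal H_L:=H^1(G_L,\mathbb Q_p(1))=E_L\otimes\mathbb Q_p .$$
For totally imaginary $L$ they also give
$$H^2(G_L,\mu_{p^\infty})=\operatorname{Br}(\mathcal O_{L,S})[p^\infty]=\ker\Big(\bigoplus_{w\in S_f(L)}\mathbb Q_p/\mathbb Z_p\xrightarrow{\ \Sigma\ }\mathbb Q_p/\mathbb Z_p\Big).\tag{2}$$
In (2), restriction to an extension multiplies each invariant by the local degree.

**Definition 2.1.** *We say that $\alpha$* **respects the Weil-étale lattices** *if there is an $\alpha$-equivariant isomorphism $\mathbb Q_p(1)\to\mathbb Q_p(1)$ such that, for every $L$, the induced isomorphism*
$$\beta:\mathcal H_L\to\mathcal H_{L'}$$
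*maps $E_L\otimes\mathbb Q$ onto $E_{L'}\otimes\mathbb Q$.*

The terminology comes from (1); see [1], Theorem 4.2 and Proposition 4.5. The condition is symmetric in $F$ and $F'$. The maps $\beta$ commute with inclusions of fields, and they are $\alpha$-equivariant when $L/F$ is Galois.

**Proposition 2.2.** *In Theorem 1.1,* c) *implies* d).

*Proof.* The group $\mathcal E$ is $p$-divisible, with $p$-adic Tate module $\mathbb Z_p(1)$. The Kummer map is the limit of the connecting maps of the sequences
$$1\to\mu_{p^k}\to\mathcal E\xrightarrow{p^k}\mathcal E\to1 .$$
So an equivariant isomorphism $\mathcal E\to\mathcal E'$ induces an isomorphism of Tate modules, and the resulting $\beta$ is the $\mathbb Q_p$-linear extension of $E_L\to E_{L'}$. $\square$

### 2.3. Matrices of $p$-adic Logarithms

We use the following theorem of Waldschmidt and Masser.

**Theorem 2.1** ([17]; see also [3])**.** *Let $(\lambda_{ik})$ be an $m\times n$ matrix with entries in $\mathcal L$. Suppose that $\sum_{i,k} t_is_k\lambda_{ik}\ne0$ for all nonzero $t\in\mathbb Q^m$ and all nonzero $s\in\mathbb Q^n$. Then the rank of the matrix over $\overline{\mathbb Q}_p$ is at least $mn/(m+n)$.*

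Every element of $\mathcal L$ is a rational multiple of the logarithm of an algebraic number close to $1$, so the choice of branch plays no role here.

**Corollary 2.1.** *Let $Y$ be a finite-dimensional $\mathbb Q$-vector space, and let $f_1,\dots,f_m:Y\to\mathcal L$ be $\mathbb Q$-linear. Suppose that for every nonzero $t\in\mathbb C^m$ the map*
$$f_t=\sum_i f_i\otimes t_i:\ Y\otimes_{\mathbb Q}\mathbb C\to\mathcal L\otimes_{\mathbb Q}\mathbb C$$
*has rank at least $m^2+m$. Then the $f_i$, as functions $Y\to\overline{\mathbb Q}_p$, are linearly independent over $\overline{\mathbb Q}_p$.*

*Proof.* Put $n=m^2$. Consider the complex variety of triples
$$(t,s,y)\in\mathbb P^{m-1}\times\mathbb P^{n-1}\times Y_{\mathbb C}^n\quad\text{with}\quad f_t\Big(\sum_k s_ky_k\Big)=0 .$$
Its fibre over each $(t,s)$ is a linear subspace of codimension at least $m+n$. So its image in $Y^n_{\mathbb C}$ is not Zariski dense, and we can choose $y\in Y^n$ outside this image. Theorem 2.1 applies to the matrix $(f_i(y_k))$. Its rank is therefore at least $m^2/(m+1)>m-1$. $\square$

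## 3. The Units of Ample Fields

### 3.1. The Definition

Let $\Lambda$ be a field of characteristic zero. A formal sum $t=\sum t_\sigma\sigma\in\Lambda[\Sigma_L]$ defines a linear map $V_L\otimes\Lambda\to V\otimes\Lambda$. We denote its rank by $\operatorname{rk}(t)$.

**Definition 3.1.** *The field $L$ is* **ample** *if it is totally imaginary, has at least two places above $p$, and satisfies*
$$\operatorname{rk}(t)\ge12\,d_L^2$$
*for every $\Lambda$ and every nonzero $t\in\Lambda[\Sigma_L]$ with $|\operatorname{supp}t|\le2d_L$.*

In particular, over an ample field, two formal sums with at most $d_L$ terms each are equal as soon as they agree on $V_L$.

**Theorem 3.1.** *Every $L_0$ is contained in an ample field which is Galois over $F$.*

*Proof.* We may assume that $L_0/F$ is Galois. Let $k_n=\mathbb Q(\mu_{p^n})$, with $n$ large. Let $B_n$ be the direct factor of the odd part of its class group on which complex conjugation acts by $-1$. The order of $B_n$ is the odd part of the relative class number $h_n^-$. We have
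$$\log h_n^-\sim\tfrac14\varphi(p^n)\log p^n$$
([18], Theorem 4.20). The power of $2$ dividing the class number of $k_n$ is bounded. This is Washington's theorem if $p$ is odd, and Weber's theorem if $p=2$ ([18], Theorems 16.12 and 10.4). Hence $|B_n|$ grows faster than any power of $p^n$.

Let $H_n/k_n$ be the unramified abelian extension with group $B_n$. It is Galois over $\mathbb Q$ and unramified outside $p$ and $\infty$. The prime of $k_n$ above $p$ is principal, so it splits completely in $H_n$. Put $L=L_0H_n\subset F_S$. Then $L$ is Galois over $F$, is totally imaginary, has at least $|B_n|$ places above $p$, and satisfies
$$d_L\le[L_0:\mathbb Q]\,p^n .$$

Let $N$ be the Galois closure of $L_0$ over $\mathbb Q$, and let $\Gamma=\operatorname{Gal}(NH_n/Nk_n)$. Restriction embeds $\Gamma$ in $B_n$ with index at most $[N:\mathbb Q]$. So $\Gamma$ is abelian of odd order, and complex conjugation $c$ acts on it by inversion. It acts freely on $\Sigma_L$, since $\sigma(L)\supset H_n$ for every $\sigma$. We claim that every nonzero $t$ satisfies
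$$\operatorname{rk}(t)\ge\frac12\Big(\frac{|\Gamma|}{|\operatorname{supp}t|}-1\Big).\tag{3}$$

The coefficients of $t$ generate a field which embeds in $\mathbb C$, so we may take $\Lambda=\mathbb C$. Decompose $t=\sum_\chi t_\chi$ into eigenvectors for the characters $\chi$ of $\Gamma$. A nonzero function $f$ on a finite abelian group $\Gamma$ satisfies $|\operatorname{supp}f|\cdot|\operatorname{supp}\hat f|\ge|\Gamma|$. Applying this on an orbit where $t\neq0$, we find that $t_\chi\ne0$ for at least $|\Gamma|/|\operatorname{supp}t|$ characters.

For $u\in V_L$ put $\ell(u)=(\log|\sigma u|)_\sigma$, and let $\langle\ ,\ \rangle$ be the standard bilinear form on $\mathbb C[\Sigma_L]$. For $\gamma\in\Gamma$, the linear form $u\mapsto\langle\gamma t,\ell(u)\rangle$ is the composite of $t$ with $x\mapsto\log|\gamma x|$. Hence every form $\langle t_\chi,\ell(\cdot)\rangle$ factors through $t$.

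By Dirichlet's unit theorem, $\ell(V_L)$ spans the $c$-invariant vectors with coordinate sum zero. So $\langle s,\ell(\cdot)\rangle$ vanishes only if $(1+c)s$ is a constant vector. Now $c$ exchanges the eigenspaces of $\chi$ and $\chi^{-1}$, and $\chi\ne\chi^{-1}$ if $\chi\ne1$. Take nontrivial characters with $t_\chi\ne0$, one from each pair $\{\chi,\chi^{-1}\}$ which contains such a character. The corresponding vectors $(1+c)t_\chi$ are linearly independent modulo constants. This proves (3).

For $|\operatorname{supp}t|\le 2d_L$, the right side of (3) exceeds $12d_L^2$ once $n$ is large. $\square$

### 3.2. Localization of Units

**Proposition 3.1.** *Let $L$ be ample, and let $Y\subset V_L$ be a subspace of codimension at most $6d_L^2$. Then any set of at most $2d_L$ of the functions $\log_p\circ\,\sigma$, $\sigma\in\Sigma_L$, is linearly independent over $\overline{\mathbb Q}_p$ on $Y$.*

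*Proof.* The map $\log_p$ is injective on $V$. So a nontrivial complex combination of $m\le2d_L$ of these maps has rank at least $12d_L^2-6d_L^2\ge m^2+m$ on $Y$. Apply Corollary 2.1. $\square$

For $v\in\widetilde S$ put
$$N_v(L)=\ker\big(\mathcal H_L\to H^1(L_v,\mathbb Q_p(1))\big).$$
Since inflation is injective on $H^1$, this is also the kernel of restriction to $D_v\cap G_L$. If $v\mid p$, then $(\operatorname{ord}_v,\log_p)$ identifies $H^1(L_v,\mathbb Q_p(1))$ with $\mathbb Q_p\oplus L_v$. Otherwise $\operatorname{ord}_v$ identifies it with $\mathbb Q_p$.

**Corollary 3.1.** *Let $v,w\in\widetilde S$.*

a) *If $N_v(L)\subset N_w(L)$ for all $L$, then $v=w$.*

b) *We have $v\mid p$ if and only if $N_v(L)$ has codimension at least $2$ for some $L$.*

*Proof.* Let $L$ be ample, and let $T\subset S_f(L)$ have at most two elements. We claim that $\mathcal H_L$ surjects onto $\bigoplus_{x\in T}H^1(L_x,\mathbb Q_p(1))$.

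The valuations of $S$-units span $\mathbb Q_p^T$, because the class group is finite. Units have trivial valuations. Their logarithms span $\bigoplus_{x\in T,\,x\mid p}L_x$ by Proposition 3.1, since every $\mathbb Q_p$-linear form on this space is a $\overline{\mathbb Q}_p$-combination of its at most $2d_L$ embeddings. This proves the claim, and b) follows.

For a), suppose that $v\ne w$. By Theorem 3.1 there is an ample $L$ on which they differ. The claim gives a class which vanishes at $v$ and not at $w$. $\square$

## 4. The Local Correspondence

From now until section 5.3, we assume that $\alpha$ respects the Weil-étale lattices. In particular $\alpha$ preserves the $p$-adic cyclotomic character, so the modules $\mu_{p^\infty}$ on the two sides are $\alpha$-equivariantly isomorphic.

We say that a closed subgroup of a profinite group has *$p$-finite index* if its supernatural index is not divisible by $p^\infty$.

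**Lemma 4.1.** *Let $A\subset B$ be closed subgroups of $G$, with $A$ of $p$-finite index in $B$. Then the restriction $H^1(B,\mathbb Q_p(1))\to H^1(A,\mathbb Q_p(1))$ is injective.*

*Proof.* Let $p^s$ be the $p$-part of the index. A class in $H^1(B,\mu_{p^k})$ which vanishes on $A$ vanishes on an open subgroup containing $A$. By corestriction it is killed by $p^s$. Pass to the limit over $k$ and invert $p$. $\square$

**Lemma 4.2.** *Let $L$ be totally imaginary.*

a) *If $S_f(L)$ has at least two elements, then $H^2(D_v\cap G_L,\mu_{p^\infty})\ne0$ for every $v\in\widetilde S$.*

b) *If $\Delta\subset G_L$ is closed and $H^2(\Delta,\mu_{p^\infty})\ne0$, then $D_v\cap\Delta$ has $p$-finite index in $D_v$ for some $v\in\widetilde S$.*

*Proof.* For a closed subgroup $\Delta\subset G_L$, the group $H^2(\Delta,\mu_{p^\infty})$ is the direct limit of the groups (2) over the fields $L_1\supset L$ fixed by $\Delta$.

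a) By (2) there is a class over $L$ with nonzero invariant at $v$. It survives in the limit, because $(L_1)_v=L_v$ for every $L_1\supset L$ fixed by $D_v\cap G_L$.

b) After enlarging $L$, we may choose a class over $L$ which is nonzero over every $L_1$. The sets of places of $L_1$ where its invariant is nonzero form an inverse system of nonempty finite sets. Extend a point of the inverse limit to some $v\in\widetilde S$. The degrees $[(L_1)_v:L_v]$ then have bounded $p$-part, which is the assertion. $\square$

**Theorem 4.1.** *For every $v'\in\widetilde S'$ above $p$, there is $v\in\widetilde S$ above $p$ such that*
$$\beta\big(N_v(L)\big)=N_{v'}(L')\quad\text{for all }L .$$

*Proof.* We first show that for each $v\in\widetilde S$ there is $w'\in\widetilde S'$ with
$$\beta\big(N_v(L)\big)\subset N_{w'}(L')\quad\text{for all }L.\tag{4}$$

Choose an ample $L_0$ such that $L_0'$ is totally imaginary, and put $\Delta=\alpha(D_v\cap G_{L_0})$. Lemma 4.2 a) gives $H^2(\Delta,\mu_{p^\infty})\ne0$. By Lemma 4.2 b) for $G'$, there is $w'$ such that $D_{w'}\cap\Delta$ has $p$-finite index in $D_{w'}$.

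If $x\in N_v(L)$, then $\beta x$ vanishes on $D_{w'}\cap\Delta\cap G'_{L'}$. This group has $p$-finite index in $D_{w'}\cap G'_{L'}$, so (4) follows from Lemma 4.1.

Now let $v'$ be given. Applying (4) to $\alpha^{-1}$, and then to $\alpha$, we find $v$ and $w'$ with
$$N_{v'}(L')\subset\beta\big(N_v(L)\big)\subset N_{w'}(L')\quad\text{for all }L .$$
By Corollary 3.1 a) we have $w'=v'$, so both inclusions are equalities. By Corollary 3.1 b), $v$ lies above $p$. $\square$

## 5. The Construction of the Isomorphism

### 5.1. Algebraicity

For $\tau\in\Sigma_{L'}$, Definition 2.1 gives a $\mathbb Q$-linear map
$$\tau\beta:\ V_L\to E_{L'}\otimes\mathbb Q\to\overline V .$$
This is the point where the lattice is used.

**Proposition 5.1.** *Let $L$ be ample. For each $\tau\in\Sigma_{L'}$ there is a unique $a(\tau)\in\mathbb Q[\Sigma_L]$ such that $\tau\beta=a(\tau)$ as maps $V_L\to\overline V$, and such that all embeddings in $\operatorname{supp}a(\tau)$ induce the same place of $L$.*

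*Proof.* Uniqueness holds because $L$ is ample. Write $d=d_L$. Let $v'\in\widetilde S'$ lie above the place induced by $\tau$. Let $v$ be given by Theorem 4.1, and let $w$ be its restriction to $L$.

Put $f=\log_p\circ\,\tau\beta:V_L\to\mathcal L$. Its $\mathbb Q_p$-linear extension to $V_L\otimes\mathbb Q_p$ is the composite of $\beta$, localization at $v'$, and $\tau\circ\log_p$. By Theorem 4.1 it vanishes on $N_v(L)\cap(V_L\otimes\mathbb Q_p)$, which is the kernel of $\log_p:V_L\otimes\mathbb Q_p\to L_w$. Hence
$$f=\sum_{\sigma\mid w}c_\sigma\,\log_p\circ\,\sigma\quad\text{with }c_\sigma\in\overline{\mathbb Q}_p.\tag{5}$$

This is a linear relation among $m\le d+1\le2d$ maps $V_L\to\mathcal L$. By Corollary 2.1, some nontrivial complex combination of them has rank less than $m^2+m\le6d^2$ as a map $V_L\otimes\mathbb C\to\mathcal L\otimes\mathbb C$. Since $L$ is ample, the coefficient of $f$ in this combination is nonzero. So there is $a\in\mathbb C[\Sigma_L]$, supported on $\{\sigma\mid w\}$, such that
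$$\tau\beta-a:\ V_L\otimes\mathbb C\to\overline V\otimes\mathbb C$$
has rank less than $6d^2$.

The difference of two such elements $a$ has rank less than $12d^2$, so it is zero. Thus $a$ is unique. It is therefore fixed by the action of $\operatorname{Aut}(\mathbb C)$ on coefficients, and so it has rational coefficients $a_\sigma$.

Let $Y\subset V_L$ be the kernel of $\tau\beta-a$. It has codimension less than $6d^2$. By (5), the function $\sum(c_\sigma-a_\sigma)\log_p\circ\,\sigma$ vanishes on $Y$. Proposition 3.1 gives $c_\sigma=a_\sigma$ for all $\sigma$. Since $\log_p$ is injective on $\overline V$, equation (5) now says that $\tau\beta=a$ on all of $V_L$. $\square$

**Corollary 5.1.** *Let $L$ be ample and $\tau\in\Sigma_{L'}$.*

a) *We have $a(\tau)\ne0$, and $a(g\tau)=g\,a(\tau)$ for all $g\in G_{\mathbb Q}$.*

b) *If $L_1\supset L$ is ample and $\tau_1\in\Sigma_{L_1'}$ extends $\tau$, then the restriction map $\mathbb Q[\Sigma_{L_1}]\to\mathbb Q[\Sigma_L]$ sends $a(\tau_1)$ to $a(\tau)$.*

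*Proof.* The kernel of $\tau\beta:V_L\to\overline V$ has dimension at most $1$, whereas $\dim V_L\ge12$. So $a(\tau)\neq0$. In each of the two remaining identities, both sides have at most $d_L$ terms and induce the same map $V_L\to\overline V$. They are equal because $L$ is ample. $\square$

### 5.2. The Support of $a(\tau)$

We call two embeddings $\sigma_1,\sigma_2$ of a field into $\overline{\mathbb Q}$ *linked* if $g\sigma_1$ and $g\sigma_2$ induce the same $p$-adic place for every $g\in G_{\mathbb Q}$. Distinct embeddings of a number field can be linked, for example when it has only one place above $p$. The next proposition shows that this does not happen for $F_S$.

**Proposition 5.2.** *Linked embeddings $\sigma_1,\sigma_2:F_S\to\overline{\mathbb Q}$ are equal.*

*Proof.* For each $g\in G_{\mathbb Q}$, choose $\delta_g\in\operatorname{Gal}(\overline{\mathbb Q}_p/\mathbb Q_p)$ with
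$$g\sigma_2=\delta_g\,g\sigma_1 .$$
Let $e\in\mathbb Z_p^\times$ be the value of the cyclotomic character on $\delta_1$.

Let $L$ be ample, and let $w$ be the place of $L$ induced by $\sigma_1$. Put $M=\sigma_1(L)\sigma_2(L)$ and $M_\infty=M(\mu_{p^\infty})$. Let $R$ be the closure of $\sigma_1(L)(\mu_{p^\infty})$ in $\overline{\mathbb Q}_p$. If $g$ fixes $M_\infty$, then $g\sigma_i=\sigma_i$ on $L(\mu_{p^\infty})$ for $i=1,2$. By continuity, $\delta_g$ and $\delta_1$ then agree on $R$.

Suppose that $x\in\mathcal O_L^\times$ is a $p^k$-th power in $L_w$. Choose $z\in F_S$ with $z^{p^k}=x$. All $p^k$-th roots of $\sigma_1x$ lie in $R$. So for $g$ fixing $M_\infty$ we have
$$\frac{g\sigma_2z}{\sigma_2z}=\frac{\delta_g(g\sigma_1z)}{\delta_1(\sigma_1z)}=\delta_1\Big(\frac{g\sigma_1z}{\sigma_1z}\Big)=\Big(\frac{g\sigma_1z}{\sigma_1z}\Big)^e .$$
Thus, in $H^1(M_\infty,\mu_{p^k})$, the Kummer class of $\sigma_2x$ is $e$ times that of $\sigma_1x$.

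Now let $x$ lie in the kernel $Z$ of
$$\mathcal O_L^\times\otimes\mathbb Z_p\to\varprojlim_k L_w^\times/L_w^{\times p^k}.$$
Apply the preceding paragraph to a representative of $x$ modulo $p^k$, for every $k$. It shows that $\sigma_2x-e\,\sigma_1x\in\mathcal O_M^\times\otimes\mathbb Z_p$ vanishes in $H^1(M_\infty,\mathbb Z_p(1))$.

The group $\mathcal O_M^\times\otimes\mathbb Z_p$ embeds in $H^1(M,\mathbb Z_p(1))$. The kernel of restriction to $M_\infty$ is the finite group $H^1(M_\infty/M,\mathbb Z_p(1))$. So $\sigma_2x-e\,\sigma_1x$ is torsion.

Hence $t=\sigma_2|_L-e\,\sigma_1|_L\in\mathbb Q_p[\Sigma_L]$ vanishes on $Z\otimes\mathbb Q$, which has codimension at most $d_L$ in $V_L\otimes\mathbb Q_p$. So $\operatorname{rk}(t)\le d_L$. Since $L$ is ample, $t=0$, and therefore $\sigma_1|_L=\sigma_2|_L$. Ample fields exhaust $F_S$, so $\sigma_1=\sigma_2$. $\square$

**Corollary 5.2.** *If $L$ is ample and $\tau\in\Sigma_{L'}$, then the support of $a(\tau)$ is a single embedding.*

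*Proof.* The support is nonempty. Let $\sigma_1,\sigma_2$ belong to it. Take any ample $L_1\supset L$ and any extension $\tau_1$ of $\tau$ to $L_1'$. By Corollary 5.1 b), the $\sigma_i$ extend to elements of $\operatorname{supp}a(\tau_1)$. These extensions are linked, because their translates by any $g\in G_{\mathbb Q}$ lie in $\operatorname{supp}a(g\tau_1)$.

So for every finite extension of $L$ in $F_S$, the set of linked pairs extending $(\sigma_1,\sigma_2)$ is finite and nonempty. A point of the inverse limit is a linked pair of embeddings of $F_S$. Proposition 5.2 gives $\sigma_1=\sigma_2$. $\square$

### 5.3. The Torelli Theorem

*Proof of Theorem 1.1.* By Propositions 2.1 and 2.2, it remains to prove that d) implies a), and that $j$ is unique.

Assume d), and let $L$ be ample. The group $G_{\mathbb Q}$ acts transitively on $\Sigma_{L'}$. So Corollaries 5.1 a) and 5.2 give
$$a(\tau)=r\cdot\phi_L(\tau),$$
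where $r\in\mathbb Q^\times$ does not depend on $\tau$, and $\phi_L:\Sigma_{L'}\to\Sigma_L$ is $G_{\mathbb Q}$-equivariant. By Galois theory, $\phi_L(\tau)=\tau\circ j_L$ for a unique embedding of fields $j_L:L\to L'$. By Corollary 5.1 b) these embeddings are compatible. They define an embedding $j:F_S\to F'_{S'}$.

Let $L$ be ample and Galois over $F$, and let $g\in G$. Since $\beta g=\alpha(g)\beta$, we have
$$r\cdot\tau jg=\tau\beta g=\tau\alpha(g)\beta=r\cdot\tau\alpha(g)j$$
as maps $V_L\to\overline V$. As $L$ is ample, the embeddings $\tau jg$ and $\tau\alpha(g)j$ of $L$ coincide. Therefore $jg=\alpha(g)j$ on $F_S$.

It follows that $j(L)\subset L'$ for every $L$, so $[L:\mathbb Q]\le[L':\mathbb Q]$. The same argument for $\alpha^{-1}$ gives the reverse inequality. Hence $j(L)=L'$ for every $L$. Thus $j$ is an isomorphism, $j(F)=F'$, and $\alpha(g)=jgj^{-1}$.

The finite places in $S$ are exactly those which ramify in $F_S/F$. Indeed, for each such place there is an $S$-unit with nonzero valuation at it, and all $p$-power roots of this unit lie in $F_S$. The same holds for $S'$, so $j(\mathcal O_{F,S})=\mathcal O_{F',S'}$. This proves a).

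For uniqueness, let $\gamma$ be an automorphism of $F_S$ commuting with $G$. It preserves each $L$, and it acts on $\mathbb Z_p(1)$ by a scalar $e$. By naturality of the Kummer map, it acts on $E_L\otimes\mathbb Q_p$ by the same scalar. So $\sigma\gamma-e\,\sigma\in\mathbb Q_p[\Sigma_L]$ has rank zero for every $\sigma\in\Sigma_L$. For ample $L$ this forces $\sigma\gamma=\sigma$. Hence $\gamma=1$. $\square$

**Corollary 5.3.** *Ring isomorphisms $\mathcal O_{F,S}\to\mathcal O_{F',S'}$ correspond bijectively to isomorphisms $G\to G'$ which respect the Weil-étale lattices, taken up to inner automorphisms of $G'$. The two rings are isomorphic if and only if there is an isomorphism of topological groups $W\to W'$ matching the peripheral subgroups.*

*Proof.* A ring isomorphism extends to an isomorphism $j:F_S\to F'_{S'}$, unique up to composition with an element of $G'$. The resulting correspondence is surjective by Theorem 1.1, and injective by the uniqueness of $j$. For the last assertion, note that any isomorphism $W\to W'$ induces an isomorphism $\alpha$ on groups of connected components. $\square$

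**Corollary 5.4.** *Let $b:\mathcal E\to\mathcal E'$ be an $\alpha$-equivariant isomorphism, and let $j$ be as in Theorem 1.1. Then there is a sign $\epsilon=\pm1$ such that $b(u)/j(u)^{\epsilon}$ is a root of unity for every $u\in\mathcal E$.*

*Proof.* The automorphism $j^{-1}b$ of $\mathcal E$ commutes with $G$. As above, it acts on every $E_L\otimes\mathbb Q_p$ by the scalar through which it acts on $\mathbb Z_p(1)$. It also induces an automorphism of the nonzero lattice $E_L/\mathrm{torsion}$. So the scalar is $\pm1$. $\square$

**Remark.** (a) Some hypothesis on $S$ is necessary. Take $S$ to consist of the infinite place. The fields $\mathbb Q(\sqrt{-7})$ and $\mathbb Q(\sqrt{-11})$ have no nontrivial unramified extensions, so both give $G=1$ and $\mathcal E=\{\pm1\}$.

(b) The proof does not use Leopoldt's conjecture, since Proposition 3.1 concerns only a small number of embeddings at a time. Nor does it require the decomposition groups in $G$ to be the full local Galois groups. This is why one invertible prime suffices.
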